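# Superintegrability and the quantization of higher order constants on curved surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matveev and Shevchishin, and later Valent, found large families of surfaces of revolution whose geodesic flows are superintegrable with constants of higher order. The Tremblay–Turbiner–Winternitz potential suggests that such systems should have superintegrable quantum analogues. We show that almost none of them do, even if the potential is corrected. We list all two-dimensional Schrödinger operators with a first order symmetry of nonconstant length and a further symmetry of any order. The classical metrics contain arbitrarily many parameters, but only the Koenigs metrics and two other families survive. We then drop separability. Under an independence condition on the symbols, the metric and potential of any two-dimensional quantum superintegrable system have the Painlevé property.

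## I. Introduction

Kalnins, Miller and Pogosyan [1] proved that the Hamiltonian of Tremblay, Turbiner and Winternitz [2],
$$H=p_r^2+\frac{p_\theta^2}{r^2}+ar^2+\frac{b}{r^2\cos^2k\theta}+\frac{c}{r^2\sin^2k\theta},$$
has an extra polynomial constant of the motion for every rational $k$. They took this as evidence for quantum superintegrability, which was soon confirmed [3]. In other examples the classical potential needs a quantum correction [4, 5], sometimes given by a Painlevé transcendent. Marquette and Winternitz [6] conjectured that for separable systems in the plane the Painlevé property holds in all orders.

On curved surfaces, Matveev and Shevchishin [7] classified the metrics with a linear and a cubic constant. Higher orders were treated by Novichkov [8] and Valent [9]; see also [10]. Valent asked whether his systems survive quantization.

We will prove that, with a few explicit exceptions, such systems do not. Everything below is local and complex analytic. A Schrödinger operator $\Delta+V$ that commutes with a Killing vector of nonconstant length can be written
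$$H=\frac1{\rho(x)}\big(\partial_x^2+\partial_y^2-U(x)\big),\qquad \rho'\not\equiv0. \tag{1}$$
Put $T_\eta(\xi)=2(\eta\xi-1)/(\xi-\eta)^2$, and let $\epsilon$ be $0$ or $1$.

**Theorem 1.** *The operator (1) commutes with a differential operator that is not a polynomial in $H$ and $\partial_y$ if and only if, up to complex changes $(x,y)\to(\alpha x+\beta,\alpha y)$ and $H\to\alpha'H+\beta'$, it is one of the following.*

(A) *$\rho$ and $U$ both lie in one of the spaces*
$$\langle 1,x\rangle,\qquad \langle 1,x^{-2}\rangle,\qquad \langle e^x,e^{2x}\rangle,\qquad \Big\langle\frac1{\sinh^2x},\frac{\cosh x}{\sinh^2x}\Big\rangle .$$

(B) *$\rho=e^{2x}-2e^x$ and $U=\dfrac1{2\sinh^2(x/2)}$.*

(C) *With $\xi=\cosh x$ and $\eta\ne0,\pm1$,*
$$\rho=\frac{2\xi-\eta-\eta^{-1}}{\xi^2-1},\qquad U=T_\eta(\xi)+\epsilon T_{1/\eta}(\xi)+\frac{\epsilon-1/4}{\xi^2-1}.$$

(D) *$\rho=c+x^{-2/3}$ and $U=d-\dfrac5{36x^2}$.*

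(E) *With $d\theta=\sqrt\rho\,dx$, nonzero integers $p\neq\pm q$, and $\eta=(q-p)/(q+p)$,*
$$\rho^{1/4}H\rho^{-1/4}=\partial_\theta^2+\Big(\frac{p^2}{\sin^2\theta}+\frac{q^2}{\cos^2\theta}\Big)\partial_y^2+\frac1{\sin^22\theta}+4\epsilon T_\eta(\cos2\theta).$$

What is new is that the list is complete, with no bound on the order. Its ingredients are known. Case (A) consists of the second order systems on the Koenigs spaces (constant curvature and Darboux spaces) [4]. The extra poles in (B), (C) and (E) are of the kind produced by exceptional orthogonal polynomials [11]. The correction in (D) also occurs in [5]. The spindle (E) with $\epsilon=0$ is a circle reduction of the 3-sphere, and its separated equation is of Natanzon type [12].

Section II starts from one cubic example and then finds the admissible metrics. Section III finds the potentials. Section IV shows, without any Killing vector or separation of variables, that the Painlevé property constrains the metric as well as the potential.

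## II. The metrics of Tannery, Matveev and Shevchishin

Tannery's pear [13] is the case $k=2$ of
$$H=\frac{p_r^2}{(k+\cos r)^2}+\frac{p_y^2}{\sin^2r}. \tag{2}$$
Besides $p_y$ it has the cubic constant
$$K=e^{iy}\Big(\frac{p_r}{2+\cos r}+\frac{ip_y}{\sin r}\Big)\Big(\frac{p_r}{2+\cos r}+ip_y\cot r\Big)^2,$$
with $\{K,p_y\}=iK$ and $K\bar K=H(H-p_y^2)^2$.

For a metric $\rho(dx^2+dy^2)$ we regard
$$f=dx/d\rho,\qquad v=1/f$$
as functions of $\rho$. Primes denote $d/dx$ and dots denote $d/d\rho$. For (2) we have $\rho=\sin^2r$ and $2\rho f=1+k/\sqrt{1-\rho}$. So for the pear, $f$ vanishes at the complex points where $\cos r=-2$. We will see that such a zero rules out every potential $U$.

### The determining equation

Let $m=-i\partial_y$. As in [3], every differential operator has a unique form $a+b\partial_x$, where $a$ and $b$ are polynomials in $m$ and $H$, these operators standing on the right. The separated solutions $\psi(x)e^{imy}$ of $H\Psi=E\Psi$ satisfy
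$$\psi''=Q\psi,\qquad Q=m^2+u,\qquad u=U+E\rho. \tag{3}$$
An operator is a symmetry exactly when it maps all of these to solutions with the same $E$.

Symmetries of bounded order form a finite dimensional space, since their symbols are Killing tensors. Following [7], we let $\operatorname{ad}\partial_y$ act on it. Either there is an eigenvalue $i\kappa\neq0$, or the action is nilpotent and we put $\kappa=0$. An extra symmetry can therefore be chosen in the form
$$e^{i\kappa y}(a+b\partial_x)\qquad\text{or}\qquad yP(m,E)+a+b\partial_x,$$
with $a,b$ independent of $y$. Put $P=0$ in the first case, and $\delta=2\kappa m+\kappa^2$. The symmetry conditions are
$$2a'+b''=\delta b,\qquad a''+2Qb'+u'b=\delta a-2imP. \tag{4}$$
Here $b\ne0$, since otherwise the symmetry is a polynomial in $m$ and $H$. With $\lambda=(m+\kappa/2)^2$, elimination of $a$ gives
$$h'=4\kappa^2\lambda b,\qquad h=-b'''+(4u+4\lambda+\kappa^2)b'+2u'b. \tag{5}$$
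By separating even and odd parts in $m+\kappa/2$, we may take $b$ polynomial in $\lambda$ and $E$. Conversely, any nonzero polynomial solution of (5) gives an extra symmetry
$$e^{i\kappa y}\big(h+\delta(2b\partial_x-b')\big)\qquad\text{or}\qquad \tfrac i2\,yh+m(2b\partial_x-b'). \tag{6}$$
So we must decide when (5) has such a solution.

Let $\mathcal M$ be the field of meromorphic germs in $\rho$. Let $\mathcal W_j$ be spanned by the polynomials in $\rho$ and the functions $(\rho-c)^{-n-1/2}$, with $c\in\mathbb C$ and integer $n\ge j$.

**Lemma 1.** *If $g(\rho)/\sqrt{\ell+\rho}=\partial_\rho(B\sqrt{\ell+\rho})$ with $B\in\mathcal M(\ell)$, then $g\in\mathcal W_1$.*

*Proof.* The equation is $g=(\ell+\rho)\dot B+B/2$. A pole of $B$ of order $j$ at a nonconstant point $\ell_0(\rho)$ would give the right side a pole of order $j+1$, or of order $j$ if $\ell_0=-\rho$. So the poles are at constant points $\ell=-c$.

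The polynomial part $\sum B_j\ell^j$ and each polar part $\sum C_j(\ell+c)^{-j}$ satisfy, for $j\ge1$,
$$\dot B_{j-1}+\rho\dot B_j+\tfrac12B_j=0,\qquad \dot C_{j+1}+(\rho-c)\dot C_j+\tfrac12C_j=0 .$$
By descending induction the $B_j$ are polynomials and $C_j\in(\rho-c)^{-1/2}\,\mathbb C[(\rho-c)^{-1}]$. Finally $g=\rho\dot B_0+B_0/2+\sum_c\dot C_1$. ∎

### The classical condition

The terms of highest degree in $(\lambda,E)$ in (5) give, at $E=1$,
$$\bar h'=4\kappa^2\lambda\bar b,\qquad \bar h=4(\lambda+\rho)\bar b'+2\rho'\bar b,\qquad \bar b\neq0. \tag{7}$$

If $\kappa=0$, then $\bar h$ depends only on $\lambda$, and $4(\bar b\sqrt{\lambda+\rho})'=\bar h/\sqrt{\lambda+\rho}$. We have $\bar h\ne0$, for otherwise the nonzero polynomial $\bar b^2(\lambda+\rho)$ would be independent of $x$ and have the root $-\rho(x)$. By Lemma 1,
$$f\in\mathcal W_1\qquad(\kappa=0). \tag{8}$$

If $\kappa\ne0$, put $s=\sqrt{1+\rho/\lambda}$ and $\phi_\pm=\bar h\pm4\kappa\lambda s\bar b$. Then $\phi_\pm'=\pm\kappa\phi_\pm/s$, so $\phi_+\phi_-$ is a nonzero polynomial in $\lambda$ alone. Let $-c_i$ be its distinct nonzero roots, and put $s_i=\sqrt{1-\rho/c_i}$ and $s_0=1$.

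For fixed $x$ the ratio $\phi_+/\phi_-$ is rational in $s$ and is inverted by $s\to-s$. Its zeros and poles are therefore among the points $\pm s_i$, and
$$\frac{\phi_+}{\phi_-}=\pm\prod_i\Big(\frac{s-s_i}{s+s_i}\Big)^{n_i}.$$
One choice of the integers $n_i$ serves for uncountably many $x$, hence for all. At fixed $\lambda$, the logarithmic $x$-derivative of $(s-s_i)/(s+s_i)$ is $\rho'/(\rho ss_i)$. Dropping zero terms, we get
$$2\kappa\rho f=n_0+\sum_{i=1}^{l}\frac{n_i}{s_i},\qquad n_1,\dots,n_l\neq0\qquad(\kappa\ne0). \tag{9}$$

Every metric (9) is classically superintegrable, whatever the $c_i$. Indeed, choose the signs of $s_0,\dots,s_l$ so that all $n_i\ge0$. Differentiation along the flow shows that $e^{i\kappa y}\prod_i\big((p_x+is_ip_y)/\sqrt\rho\big)^{n_i}$ is constant. These are metrics of the kind studied in [7–10].

Note also that in both cases the symbol of (6) fails to commute with $p_y$. It is thus functionally independent of $p_y$ and the Hamiltonian.

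### The quantum conditions

Define
$$W=\frac Uv+\frac{\ddot v}{12},\qquad G=v\Big[\frac{W^2}{2}-\frac{\partial_\rho^2(vW)}{12}+\frac{5vv^{(4)}+4\dot v\,v^{(3)}-\ddot v^{\,2}}{1440}\Big]. \tag{10}$$

**Lemma 2.** *If an extra symmetry exists, then $W\in\mathcal W_0$ and $G\in\mathcal W_{-1}$.*

*Proof.* Put $E=\hbar^{-2}$, $m=\nu/\hbar$, $\ell=\nu^2$ and $\sigma=\sqrt{\ell+\rho}$. We use formal Laurent series in $\hbar$ over the field $\mathcal M(\nu,\sigma)$. Call an element of this field exact if it is the $x$-derivative of another.

The equation $\omega'+\omega^2=Q$ has exactly two formal solutions,
$$\omega_\pm=\pm\Pi-\frac{\Pi'}{2\Pi},\qquad \Pi=\sum_{j\ge0}\hbar^{2j-1}\Pi_j,\qquad \Pi_0=\sigma,\quad \Pi_j\in\sigma\mathcal M(\ell).$$
The series $\Phi_\pm=a+b\omega_\pm$ are conjugate and distinct, hence nonzero. By (4),
$$\Phi_\pm''+2\omega_\pm\Phi_\pm'=\delta\Phi_\pm-2imP .$$

If $\kappa\neq0$, this says that $\omega_\pm+\Phi_\pm'/\Phi_\pm=\omega_\pm(m+\kappa)$. Hence
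$$2(e^{\kappa\hbar\partial_\nu}-1)\Pi=(\log\Phi_+/\Phi_-)' .$$
Every positive power of $\hbar$ on the right has an exact coefficient, and the $\nu$-derivative of the leading coefficient is exact. Applying the power series $\kappa\hbar\partial_\nu/(e^{\kappa\hbar\partial_\nu}-1)$ shows that $\partial_\nu\Pi_j$ is exact for $j\geq1$.

If $\kappa=0$, use the symmetry (6), for which $P=ih/2\ne0$. We have $(\partial_m\omega)'+2\omega\,\partial_m\omega=2m$, and $\partial_x+2\omega$ is injective on formal series. So $\Phi_\pm'=-iP\,\partial_m\omega_\pm$, and again $\partial_\nu\Pi_j$ is exact.

Thus in both cases $\partial_\ell\Pi_1$ and $\partial_\ell\Pi_2$ are exact. By parity in $\nu$ and $\sigma$, their primitives can be taken in $\sigma\mathcal M(\ell)$.

Modulo derivatives, the standard WKB expansion [14] is
$$\Pi\equiv Q^{1/2}+\frac{Q'^2}{32\,Q^{5/2}}-\frac{Q''^2}{128\,Q^{7/2}}+\frac{35\,Q'^4}{2048\,Q^{11/2}}+O(\hbar^5).$$
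With $D=\partial_\ell$, this gives
$$\begin{aligned}\Pi_1&\equiv\big(UD+\tfrac1{12}\rho'^2D^3\big)\sigma,\\ \Pi_2&\equiv\Big(\tfrac12U^2D^2+\tfrac16\rho'U'D^3+\big(\tfrac1{12}U\rho'^2+\tfrac1{120}\rho''^2\big)D^4-\tfrac1{864}\rho'^4D^6\Big)\sigma .\end{aligned} \tag{11}$$
On $\sigma$ the operator $D$ acts as $\partial_\rho$. Integration by parts therefore gives $\Pi_j\,dx\equiv f_j\,\sigma\,d\rho$, where $f_1=-\dot W$ and
$$f_2=\partial_\rho^2\Big[\frac{U^2}{2v}+\frac{U\ddot v-v\ddot U}{12}+\frac{\partial_\rho^2(v\dot v^2)}{120}-\frac{\partial_\rho^4(v^3)}{864}\Big].$$
Substituting $U=vW-v\ddot v/12$ turns the bracket into $G$. Lemma 1 gives $f_1,f_2\in\mathcal W_1$, and integration completes the proof. ∎

The functions $v$, $W$ and $G$ are now algebraic, so (10) holds on every branch. If $v=t^\gamma$ with $t=\rho-c$, then
$$5vv^{(4)}+4\dot v\,v^{(3)}-\ddot v^{\,2}=2\gamma(\gamma-1)(2\gamma-3)(2\gamma-5)\,t^{2\gamma-4}. \tag{12}$$
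This coefficient is the obstruction to quantization. We were led to it by the central charge attached to power potentials in [15].

**Lemma 3.** *No branch of $f$ vanishes at a finite value of $\rho$. No branch has order $\rho^{-\gamma}$ at infinity with $\gamma\in\{7/2,9/2,\dots\}$.*

*Proof.* The finite branch points of (8) and (9) are poles, so a finite zero has integer order. We must therefore exclude $v\sim t^\gamma$ in two cases: $t=\rho-c\to0$ with $\gamma$ a negative integer, and $t=\rho\to\infty$ with $\gamma\in\{7/2,9/2,\dots\}$.

In neither case can $W\in\mathcal W_0$ have exact order $t^{\gamma-2}$. If $W$ is smaller than that, (12) gives $G\sim t^{3\gamma-4}$. If $W\sim t^\beta$ is larger, then $G\sim t^{\gamma+2\beta}$, where $2\beta$ is an integer. So $G$ begins with a negative integer power at $c$, or with a half-odd power above $1/2$ at infinity. Both contradict $G\in\mathcal W_{-1}$. ∎

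### The admissible metrics

Let $\kappa=0$, and let $f$ have poles of orders $d_i\ge3/2$. The product of its branches is rational and has no finite zero. Hence $\sum d_i$ is the mean value of $\gamma$ at infinity.

If $f$ has a nonzero polynomial part, then $\gamma\le0$, so $f$ is constant. Otherwise $\gamma\le5/2$, so there is one pole and $f$ is a multiple of $(\rho-c)^{-3/2}$ or $(\rho-c)^{-5/2}$. After normalization,
$$\rho=x,\qquad \rho=c+x^{-2},\qquad\text{or}\qquad \rho=c+x^{-2/3}. \tag{13}$$

Now let $\kappa\ne0$. The product of the $2^l$ branches of (9) has $l\,2^{l-1}$ poles, and it can vanish only at $0$ and $\infty$. Let $Z_0$ and $Z_\infty$ count the choices of signs for which $n_0+\sum\pm n_i=0$ and $\sum\pm n_i\sqrt{c_i}=0$, respectively.

By Lemma 3, a branch of (9) vanishes at $0$ to order at most one. If $n_0=0$, it vanishes at infinity to order $1/2$ or $3/2$. Thus
$$l\,2^{l-1}=Z_0\quad(n_0\ne0),\qquad (l-1)2^{l-1}=Z_0+Z_\infty\quad(n_0=0).$$
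Changing one sign destroys a relation, so $Z_0,Z_\infty\le2^{l-1}$.

If $n_0\ne0$, it follows that $l=0$, or that $l=1$ and $n_1=\pm n_0$. If $n_0=0$, then $l\le3$. For $l=3$, two non-opposite solutions of either relation would force some $n_i=0$. So $Z_0+Z_\infty\le4$, which is too small. There remain $l=1$, and $l=2$ with either $n_1^2=n_2^2$ or $n_1^2c_1=n_2^2c_2$.

These five possibilities are, in order, the following.

| surface | $\rho$ | $\rho f$ | square roots |
|---|---|---|---|
| plane | $e^x$ | $1$ | |
| Darboux III | $e^{2x}-2e^x$ | $\frac12(1+\frac1{s_1})$ | $s_1=1-e^x$ |
| sphere | $\cosh^{-2}x$ | $-\frac1{2s_1}$ | $s_1=\tanh x$ |
| Darboux IV | as in (C) | $-\frac12(\frac1{s_1}+\frac1{s_2})$ | $s_{1,2}=\frac{\xi-\eta^{\pm1}}{\sinh x}$ |
| spindle | $\big(\frac{p^2}{\sin^2\theta}+\frac{q^2}{\cos^2\theta}\big)^{-1}$ | $\frac{p+q}{4s_1}+\frac{p-q}{4s_2}$ | $s_{1,2}=\frac{p\cos^2\theta\mp q\sin^2\theta}{\sqrt{p^2\cos^2\theta+q^2\sin^2\theta}}$ |

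In particular, (2) is classically superintegrable for all rational $k$, but it has a superintegrable quantum analogue (1) only for $k=0,\pm1$.

## III. The potentials

### Construction of the symmetries

In case (A), equation (5) is solved by $(\kappa,b)=(0,1)$, $(0,x)$, $(1,e^{-x})$ and $(1,\sinh x)$, respectively. In case (D), put $M=\lambda+cE+d$. Then $b=Mx-2Ex^{1/3}$ gives $h=4M^2$, a solution with $\kappa=0$.

For (B), let $\mu^2=E$ and $g=\frac12\coth\frac x2+\mu(1-e^x)$. With $u_0=E\rho-2\mu e^x$ we have
$$g'+g^2=u_0+(\mu-\tfrac12)^2,\qquad u_0-2g'=u .$$
So $\partial_x\mp g$ intertwine the equations (3) for $u_0$ and $u$, and $u_0$ is of type (A). Composing them with the ladder operator for $u_0$ gives a nonzero solution of (5), polynomial in $m$ and $\mu$. We then separate its even and odd parts in $\mu$.

For the other cases, suppose that $\rho'(x_0)=0$ and
$$U=\frac{U_{-2}}{(x-x_0)^2}+\frac{U_{-1}}{x-x_0}+U_0+U_1(x-x_0)+\cdots. \tag{14}$$
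When $U_{-2}=2$ and $U_{-1}=0$, the Frobenius method shows that all solutions of (3) are meromorphic at $x_0$ exactly when $U_1=0$. We then call the pole apparent.

On Darboux IV take
$$U=\frac{B}{\xi^2-1}+\epsilon_1T_\eta+\epsilon_2T_{1/\eta}. \tag{15}$$
Since $T_\eta=-2\partial_x^2\log(\cosh x-\eta)$, at $\cosh x_0=\eta$ we have $U_{-2}=2\epsilon_1$ and $U_{-1}=0$. For $\epsilon_1=1$,
$$U_1=2\big(\epsilon_2-\tfrac14-B\big)\frac{\cosh x_0}{\sinh^3x_0}. \tag{16}$$
The same holds with the two poles interchanged. Thus the extra poles in (C) are apparent.

In the variable $2i\theta$, the separated equation of (E) is (3) for the potential (15), with $B=-1/4$, $\epsilon_1=\epsilon$ and $\epsilon_2=0$. The pair $(m^2,E)$ is replaced by $(-E/4,(p^2-q^2)m^2/4)$. Its extra pole is therefore apparent too.

In the variable $\xi$ (which is $\cos2\theta$ for (E)), both equations are Fuchsian, with monodromy only at $1,-1,\infty$. Take $\kappa=1$ for (C) and $\kappa=2$ for (E). Then $m\to m+\kappa$ changes the exponent differences by even integers. So it preserves the three monodromy traces of the equation in normal form.

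For generic $(m,E)$ the monodromy is irreducible and is determined by these traces. Hence the two equations have an intertwiner rational in $\xi$. This is Riemann's argument for contiguous functions.

The poles of the intertwiner are at fixed points. So for generic $(m,E)$, equation (5) has a nonzero solution in a fixed space of countable dimension. By Baire's theorem, one finite dimensional subspace serves for a Zariski dense set of $(m,E)$. On that subspace (5) is a linear system whose maximal minors vanish identically. It therefore has a nonzero solution polynomial in $m$ and $E$.

### Local restrictions

Now suppose that (1) has an extra symmetry. We need four facts.

(i) *If $\rho$ is regular and $U$ meromorphic at $x_0$, then $U$ has at most a double pole there. If $\kappa=0$ and $u$ is a finite sum of powers with leading term $Cx^n$ at infinity, $n>0$, then $1/n$ is an integer.*

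Fix a generic $E$ and write $b=\sum_{j=0}^Jb_j\lambda^{J-j}$ with $b_0\ne0$. Then $b_0''=\kappa^2b_0$ and
$$4(b_{j+1}''-\kappa^2b_{j+1})=\big(b_j'''-(4u+\kappa^2)b_j'-2u'b_j\big)',\qquad b_{J+1}=0. \tag{17}$$
If $u\sim x^n$ and $b_j\sim x^s$, the terms containing $u$ contribute a nonzero multiple of $(2s+n)(s+n-1)x^{s+n-2}$.

At a pole $x=0$ with $n<-2$ these terms dominate. The exponent $s$ starts at $0$ or $1$ and decreases, so (17) never terminates. At infinity $s$ also starts at $0$ or $1$, and each step replaces it by $s+n$ or by the larger value $1$. Termination requires $s+n=1$, and hence $jn=1$ for some $j$.

(ii) *Away from the finite branch points of $f$, the only possible singular term of $W$ is $C\rho^{-1/2}$. It can occur only if every branch of $f$ has a simple pole at $0$.*

At such a point $v$ is holomorphic, of order $\gamma=0$ or $1$, and $\gamma=1$ only at $\rho=0$. If $W\sim t^\beta$ with $\beta<0$, the integer powers in $G$ include $t^{\gamma+2\beta}$ whenever that exponent is negative. So $\gamma+2\beta\ge0$.

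(iii) *If a branch has $\gamma=3/2$ at infinity, $W$ has no polynomial part. If a branch has $\gamma=5/2$, that part is constant.*

A polynomial part of degree $n>\gamma-2$ would give $G\sim\rho^{\gamma+2n}$.

(iv) *Let $\kappa\ne0$ and $\rho(x_0)=c_i$. Then (14) holds with*
$$U_{-1}=0,\qquad U_{-2}U_1=0,\qquad U_{-2}(U_{-2}-2)\,\rho'''(x_0)=0 .$$

Both $s_i$ and $x-x_0$ are local coordinates here, so (14) follows from (i). The forms $f_j\sigma\,d\rho$ have no residue at $x_0$, because $f_j\in\mathcal W_1$. The same is then true of the right sides of (11). The first has residue $U_{-1}D\sigma$. When this vanishes, the second has residue
$$U_{-2}U_1D^2\sigma+\tfrac1{12}U_{-2}(U_{-2}-2)\rho'''D^3\sigma .$$
This proves (iv).

On Darboux III, Darboux IV and the spindle, the expansion of $f$ in $s_i$ has a nonzero constant term. Hence $\rho'''(x_0)\ne0$, and any pole at $x_0$ is apparent.

### Completion of the list

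We first take the metrics (13).

For $\rho=x$, (ii) makes $U$ a polynomial and (i) makes it linear. For $\rho=c+x^{-2}$, (ii) and (iii) give $U\in x^{-2}\mathbb C[x^2]$, and (i) leaves $U\in\langle1,x^{-2}\rangle$.

For $\rho=c+t$ with $t=x^{-2/3}$, we have $v=-\frac23t^{5/2}$ and $-v\ddot v/12=-5/(36x^2)$. Also $W=w_0+w_1t^{-1/2}+w_2t^{-3/2}+\cdots$. The coefficients of $t^{3/2}$ and $t^{5/2}$ in $G$ are proportional to $w_1^2$ and $\frac12w_0^2+\frac19w_1$. Hence $w_0=w_1=0$, and $U+5/(36x^2)\in t\,\mathbb C[1/t]$. By (i) no positive power of $x^{2/3}$ occurs, and we obtain (D).

For the five remaining metrics, let $U^0=0$, except on the spindle, where $U^0$ is the potential of (E) with $\epsilon=0$. The restrictions apply to both $U$ and $U^0$. So
$$U=U^0+v\widetilde W,\qquad \widetilde W=W_{\rm pol}(\rho)+\frac C{\sqrt\rho}+\sum_i\Big(\frac{A_i}{s_i}+\frac{B_i}{s_i^3}\Big),$$
where $W_{\rm pol}$ is a polynomial.

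*The plane.* The positive half-odd powers in $G$ are those of $C\rho^{1/2}W_{\rm pol}$. If $C\ne0$, then $W_{\rm pol}$ is constant and we are in (A). If $C=0$, then $U$ is a polynomial in $e^x$. Suppose its leading term is $Ae^{nx}$ with $n\ge2$.

By (17), $b$ is a finite sum of terms $x^re^{sx}\lambda^jE^k$. Give such a term the weight $\operatorname{Re}s+nj+(n-1)k$. For generic $E$, the part of highest weight solves (7) with $\rho$ replaced by $\hat\rho=Ee^x+Ae^{nx}$. By (9), $\hat\rho/\hat\rho'$ is a series in $\hat\rho^{-1/2}$ at infinity. But it begins $1/n+A'\hat\rho^{\,1/n-1}$ with $A'\ne0$. So $n=2$, which is (A).

*Darboux III.* Here $C=0$ by (ii), and $v=2(s_1^2-s_1)$. If $W_{\rm pol}$ had degree $n\ge1$, then $G$ would contain $\rho^{2n+1/2}$. Thus
$$U\in\big\langle e^x,\ e^{2x},\ \sinh^{-2}(x/2)\big\rangle .$$
Without the last term this is (A). With it, the pole must be apparent, which gives (B).

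*The sphere.* By (iii),
$$U\in\Big\langle\frac1{\cosh^2x},\ \frac1{\sinh^2x},\ \frac{\sinh x}{\cosh^2x}\Big\rangle .$$
By (iv) the last two terms do not occur together. The change $x\to x/2$ or $x\to x+i\pi/2$ gives (A).

*Darboux IV.* By (ii) and (iii), $C=W_{\rm pol}=0$. The functions $v/s_i$ span the last space in (A), and the $v/s_i^3$ are multiples of $T_{\eta^{\pm1}}$. So $U$ has the form (15), up to a multiple of $\rho$. Now (iv) and (16) give (A) or (C).

*The spindle.* Both $\gamma=3/2$ and $\gamma=5/2$ occur at infinity, so neither potential has a polynomial part in $W$. On a branch with $\gamma=5/2$, subtract the two functions $G$. The coefficient of $\rho^{5/2}$ in the difference is a nonzero multiple of the coefficient of $\rho^{-1/2}$ in $\widetilde W$. It must vanish for either sign of $\sqrt\rho$.

Hence $C=0$, and $A_1/s_1+A_2/s_2$ is a multiple of $\rho f$, which only shifts $H$. The functions $v/(\rho s_i^3)$ are multiples of $T_{\eta^{\pm1}}(\cos2\theta)$. So the separated equation again comes from (15), now with $B=-1/4$. By (iv) and (16) each $\epsilon_i$ is $0$ or $1$, and they are not both $1$. This is (E), after changing the sign of $q$ if necessary. Theorem 1 is proved.

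## IV. General systems

Now let $H=\rho^{-1}(\partial_z\partial_w-U)$ be any two-dimensional Schrödinger operator, with symbol $H_0=p_zp_w/\rho$. Let $F_1,F_2$ be symmetries with principal symbols $K_1,K_2$, and put $K_3=\{K_1,K_2\}$. The functions $H_0,K_1,K_2$ are independent exactly when $K_3\ne0$.

We call the pair *regular* if $K_3$ is divisible by neither $p_z$ nor $p_w$. For real symbols on a Riemannian surface, this says only that $H_0$ does not divide $K_3$. The constants $C_1,C_2$ of [1] are an example.

Taking powers, we may assume that both operators have order $N$. The coefficient of $p_z^N$ in $K_i$ depends only on $z$, and that of $p_w^N$ only on $w$. Regularity says that the ratios of these coefficients for $K_1$ and $K_2$ are nonconstant. We use the two ratios as the coordinates $z,w$. Then
$$\begin{aligned}K_1&=z\,\alpha(z)p_z^N+\dots+w\,\beta(w)p_w^N,\qquad K_2=\alpha(z)p_z^N+\dots+\beta(w)p_w^N,\\ K_3&=N\alpha^2p_z^{2N-1}+\dots+N\beta^2p_w^{2N-1}.\end{aligned} \tag{18}$$

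**Theorem 2.** *Suppose $H$ has a regular pair of symmetries. In the coordinates (18), $\rho$ is algebraic, and there is a finite set $S\subset\mathbb C$ such that $\rho$ and $U$ continue meromorphically along every path in*
$$\{(z,w):\ z\notin S,\ w\notin S,\ z\neq w\}.$$

Classical systems need not have this property. For the pear, take $K_1=K+\bar K$ and $K_2=p_y^3$. Then
$$ds^2=\sin^2r\,\frac{dz\,dw}{zw},\qquad zw=\frac{4(1+\cos r)}{(1-\cos r)^3},$$
so the metric branches along $zw=-4/27$. Hence these two constants cannot be quantized with any potential, rotationally symmetric or not.

### The symbols are algebraic

On $H_0=1$ put $p_z=t$ and $p_w=\rho/t$. The $K_i$ become Laurent polynomials in $t$. Let $Z$ be the Zariski closure of their coefficient vectors as $(z,w)$ ranges over a small bidisc $M$. It is irreducible, and we freely shrink it to Zariski open subsets. By (18), $z$, $w$ and $\rho$ are rational functions on $Z$. It suffices to show that $\dim Z=2$.

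The field $\mathcal F=\mathbb C(K_1,K_2,K_3)$ has transcendence degree two. This is Matveev's theorem [16]. It follows from the bound $(d+1)(d+2)/2$ on the dimension of the space of Killing tensors of degree $d$.

The form $\Omega=dK_1\wedge dK_2/K_3$ is regular on $M\times\mathbb C^*$, where it is the restricted symplectic form up to sign. We claim it is regular on $Z\times\mathbb C^*$.

Let $t_0$ be a root of $K_3$, an algebraic function on $Z$. The order at $t_0$ is a nontrivial valuation of $\mathcal F$. A nontrivial restriction of a divisorial valuation is divisorial, so some $J\in\mathcal F$ has a nonconstant value at $t_0$. Write $\Omega=g\,d\log K_3\wedge dJ$ with $g\in\mathcal F$. Then $\Omega$ is regular along $t=t_0$ exactly when $g$ has positive order. The criterion is the same on $M$ and on $Z$, because no nonzero algebraic function on $Z$ vanishes identically on $M$. This proves the claim.

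Hence $\Theta=\iota_{\partial_t}\Omega$ is a Laurent polynomial in $t$. It is even in $t$, and its extreme terms can be read from (18). The result is
$$\Theta=-dz+\rho\,t^{-2}dw .$$

Let $X$ be tangent to $Z$ at a generic point, with $Xz=Xw=0$. Then $\Theta(X)=0$. So $XK_i=e(t)\,\partial_tK_i$ for some rational $e$ and $i=1,2$, and therefore also for $i=3$. Since $\iota_X\Omega=e\Theta$ is regular, $e$ is a Laurent polynomial. Comparison of degrees gives $e=e_0t$.

The highest coefficient of $K_3$ is $N$ times the square of that of $K_2$. Hence $(2N-1)e_0=2Ne_0$, so $X=0$ and $\dim Z=2$.

Outside an algebraic curve, all branches of $\rho^{\pm1}$, $\alpha^{\pm1}$, $\beta^{\pm1}$ and the coefficients of the $K_i$ are holomorphic. Let $S$ consist of those $c$ for which the line $z=c$ or $w=c$ lies in this curve.

### Continuation from two null lines

The next lemma is a local form of the inverse scattering method for hyperbolic equations; compare Nizhnik [17].

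**Lemma 4.** *Let $O_1,O_2\subset\mathbb C\setminus S$ be disjoint simply connected domains, and $\zeta_0=(z_0,w_0)\in O_1\times O_2$. If $\rho^{\pm1}$ and $U$ are holomorphic near $(O_1\times\{w_0\})\cup(\{z_0\}\times O_2)$, then $\rho$ and $U$ extend meromorphically to $O_1\times O_2$.*

*Proof.* The $F_i$ continue along both lines, since their coefficients successively solve inhomogeneous Killing equations, which are linear and of finite type.

Fix $E$ with $u(\zeta_0)\neq0$, where $u=U+E\rho$. Let $R(\zeta;\zeta')$ be the Riemann function of $L=\partial_z\partial_w-u$. It is symmetric, solves $LR=0$ in each argument, and equals $1$ when $z=z'$ or $w=w'$.

For real $z-z_0$ and $w-w_0$, the retarded Green kernel of $H-E$ with respect to $\rho\,dz\,dw$ equals $R$ in the region $z>z'$, $w>w'$. By uniqueness the Green operator commutes with $F_i$. Writing $\dagger$ for the formal transpose, we get
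$$L_\zeta R=L_{\zeta'}R=0,\qquad (F_{i,\zeta}-F^\dagger_{i,\zeta'})R=0,\quad i=1,2.$$

By (18), these four symbols have no common nonzero root when $\{z,w\}\cap\{z',w'\}=\emptyset$. There the system is of finite type, so $R$ continues along all paths on which the coefficients are holomorphic. In particular,
$$\Gamma(s,t)=R(s,w_0;z_0,t)$$
continues along all paths in $(O_1\setminus\{z_0\})\times(O_2\setminus\{w_0\})$. The fundamental group is generated by loops near $\zeta_0$, where $\Gamma$ is holomorphic. So $\Gamma$ is single valued, and by Hartogs' theorem it is holomorphic on $O_1\times O_2$.

We now recover $u$ from $\Gamma$. Put $R_0=R(\zeta_0;\zeta)$. Riemann's formula for a solution of $L\psi=0$ is
$$\psi(\zeta)=R_0\psi(\zeta_0)+\int_{z_0}^zR(s,w_0;\zeta)\,\psi_s(s,w_0)\,ds+\int_{w_0}^wR(z_0,t;\zeta)\,\psi_t(z_0,t)\,dt .$$
Apply it to $R$ itself. The functions $\varphi_1(s)=R(s,w_0;\zeta)/R_0$ and $\varphi_2(t)=R(z_0,t;\zeta)/R_0$ then satisfy
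$$\varphi_1(s)=1+\int_{w_0}^w\Gamma_t(s,t)\varphi_2(t)\,dt,\qquad \varphi_2(t)=1+\int_{z_0}^z\Gamma_s(s,t)\varphi_1(s)\,ds .$$

Map $O_1,O_2$ conformally onto discs and integrate along segments. This gives a Fredholm system whose kernel is holomorphic in $\zeta\in O_1\times O_2$ and vanishes at $\zeta_0$. Its solution is meromorphic in $\zeta$. So are $\chi_1=\varphi_1'(z_0)$ and $\chi_2=\varphi_2'(w_0)$.

Near $\zeta_0$, both $R_0$ and $R_0\chi_j$ are annihilated by $L$. Hence
$$\partial_z\partial_w\chi_j+(\log R_0)_w\,\partial_z\chi_j+(\log R_0)_z\,\partial_w\chi_j=0,\qquad j=1,2.$$
To first order, $\chi_1=-u(\zeta_0)(w-w_0)$ and $\chi_2=-u(\zeta_0)(z-z_0)$. So these equations determine $d\log R_0$, which is therefore meromorphic on $O_1\times O_2$. The same follows for $u=(R_0)_{zw}/R_0$. Two values of $E$ now give $\rho$ and $U$. ∎

**Lemma 5.** *Let $D_1,D_2\subset\mathbb C\setminus S$ be disjoint discs, with smaller discs $d_i\subset D_i$. If $\rho$ and $U$ are meromorphic on $(D_1\times d_2)\cup(d_1\times D_2)$, they extend meromorphically to $D_1\times D_2$.*

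*Proof.* Choose $\zeta_0\in d_1\times d_2$ where $\rho^{\pm1}$ and $U$ are holomorphic. Their singularities on the two null lines through $\zeta_0$ form discrete sets $P_i\subset D_i$. Lemma 4 applies to all simply connected $O_i\subset D_i\setminus P_i$ containing the base points.

For fixed $O_1$, the extensions for different $O_2$ agree for $z$ near $z_0$, and hence for all $z$. They define functions on $O_1\times(D_2\setminus P_2)$. Levi's theorem, that a meromorphic function on a Hartogs figure extends to the full bidisc, extends them to $O_1\times D_2$. Now repeat the argument in $z$. ∎

### Absence of natural boundaries

We may assume $F_2^\dagger=(-1)^NF_2$. Then $F_2$ differs from the symmetrized quantization of $K_2$ by an operator of order at most $N-2$. Call its symbol in that order $\tau$. With $V=-U/\rho$, the terms of order $N-1$ in $[H,F_2]=0$ give
$$\{H_0,\tau\}+\{V,K_2\}=\text{an expression in $\rho$, $K_2$ and their derivatives}.$$
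These are $N$ linear equations for the vector $Y$ formed by $V$ and the $N-1$ coefficients of $\tau$. The $z$-derivatives enter through $V_z\,\partial K_2/\partial p_z-\rho^{-1}p_w\tau_z$. As $\alpha\ne0$, we can solve for them:
$$Y_z=AY_w+BY+C. \tag{19}$$
The coefficients are algebraic and do not involve $U$.

We use the linear Cauchy–Kovalevskaya theorem in its uniform form [18]. Holomorphic data on a disc in a noncharacteristic curve give a solution in a ball about the centre of the disc. The radius of the ball depends on the size of the disc and on the coefficients, but not on the data. Consequently, where the coefficients of (19) are holomorphic, every polar curve of $U$ is characteristic. Its slope $|dw/dz|$ is then at most $\|A\|$.

Let $D_1,D_2$ be as in Lemma 5. Suppose $\rho$ and $U$ are meromorphic on $d_1\times d_2$, and let $z_1\in D_1$ be a boundary point of $d_1$. Since $z_1\notin S$, there is a bidisc
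$$|z-z_1|<\varepsilon',\qquad |w-w_1|<3\varepsilon$$
in $D_1\times d_2$ on which $\rho^{\pm1}$ and the coefficients of (19) are holomorphic and bounded. Shrink $\varepsilon'$ so that $2\varepsilon'\sup\|A\|<\varepsilon$.

Take generic points $z,z_2\in d_1$ within $\varepsilon'$ of $z_1$, with $z_2$ fixed. By the slope bound, each pole above $z$ with $|w-w_1|<\varepsilon$ can be followed along the segment to $z_2$, ending in $|w-w_1|\le2\varepsilon$. Distinct poles have distinct end points, since a generic segment avoids the ramification values. So the number of these poles is bounded independently of $z$.

Each such line therefore contains a disc of fixed radius free of poles. Taking $z$ close to $z_1$ and solving (19), we extend $U$ holomorphically to a neighbourhood of some point $(z_1,w)$. By Lemma 5, $\rho$ and $U$ then extend across the whole of $\{z_1\}\times d_2$.

This holds at every boundary point, so $d_1$ can be enlarged until it fills $D_1$. The same argument applies to $w$, and Lemma 5 gives an extension to $D_1\times D_2$. Thus every continued germ at a point of $D_1\times D_2$ extends to the whole bidisc. These bidiscs cover the domain in Theorem 2, which is now proved.

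## V. Conclusion

Classical superintegrability does not imply quantum superintegrability in two dimensions, even when the potential may be corrected. Among the metrics (8) and (9), which contain arbitrarily many parameters, only the Koenigs metrics, the metrics (D) and the spindles (E) carry a superintegrable operator (1). In every surviving case the separated equation is solved by hypergeometric functions or their confluent limits. For regular pairs of symmetries on any surface, Theorem 2 gives the Painlevé property in all orders, without separability.

We have not removed the regularity hypothesis from Theorem 2. Nor have we determined, for systems without a Killing vector, which singularities can occur on the line $z=w$. That would be the next step toward a list of all quantum superintegrable metrics.

## References

1. E. G. Kalnins, W. Miller, Jr. and G. S. Pogosyan, *Superintegrability and higher order constants for classical and quantum systems*, arXiv preprint (December 2009).
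2. F. Tremblay, A. V. Turbiner and P. Winternitz, J. Phys. A **42**, 242001 (2009).
3. E. G. Kalnins, J. M. Kress and W. Miller, Jr., arXiv:1002.2665.
4. W. Miller, Jr., S. Post and P. Winternitz, arXiv:1309.2694.
5. S. Post and P. Winternitz, arXiv:1101.5405.
6. I. Marquette and P. Winternitz, arXiv:1903.02421.
7. V. S. Matveev and V. V. Shevchishin, arXiv:1010.4699.
8. P. Novichkov, arXiv:1805.10439.
9. G. Valent, arXiv:1703.10870, arXiv:1806.10978 and arXiv:2002.10507.
10. H. R. Dullin, V. S. Matveev, G. P. Palshin and S. Scapucci, arXiv:2609.31481.
11. C. Quesne, J. Phys. A **41**, 392001 (2008); S. Post, S. Tsujimoto and L. Vinet, arXiv:1206.0480.
12. G. A. Natanzon, Theor. Math. Phys. **38**, 146 (1979).
13. A. L. Besse, *Manifolds All of Whose Geodesics Are Closed* (Springer, 1978), Chap. 4.
14. J. L. Dunham, Phys. Rev. **41**, 713 (1932).
15. V. V. Bazhanov, S. L. Lukyanov and A. B. Zamolodchikov, J. Stat. Phys. **102**, 567 (2001).
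16. V. S. Matveev, arXiv:2501.18485.
17. L. P. Nizhnik, arXiv:2305.06182, Sec. 2, and references there.
18. L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Sec. 9.4.
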